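\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\B}{\check B}
\newcommand{\F}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Lie coalgebras: homotopy theory and Koszul duality without conilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero we extend Koszul duality with commutative algebras to all differential graded Lie coalgebras, with no conilpotence, finiteness or boundedness hypothesis. Both the unit and the counit of the extended bar--cobar adjunction are quasi-isomorphisms. It follows that the two categories have equivalent homotopy theories; we also prove that the cofree Lie coalgebra functor is exact. In contrast, Lie coalgebras carry neither a transferred model structure nor one of Hinich type, and the counit fails to be a quasi-isomorphism for locally finite Lie coalgebras and for general Koszul operads.
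\end{abstract}

\section{Introduction}

A differential graded (dg) Lie coalgebra is the same thing as a free graded commutative algebra whose differential has only linear and quadratic terms. Lie coalgebras thus link the models of Quillen \cite{Quil} and Sullivan \cite{Sull} in rational homotopy theory. Generalizing work of Hinich \cite{Hini}, Vallette \cite{Vall} showed that conilpotent coalgebras over any Koszul operad form a closed model category (CMC), Quillen equivalent to algebras over the dual operad. For Lie coalgebras conilpotence is a severe restriction. It excludes the duals of semisimple Lie algebras, and of the algebras of formal vector fields which underlie Gelfand--Fuks cohomology.

Chuang, Lazarev and Mannan \cite{CLM} removed the conilpotence hypothesis for cocommutative coalgebras over an algebraically closed field (see also \cite{MW}), and raised the problem of doing so for other operads. The coassociative case was settled by Booth and Lazarev \cite{BL}, using the extended bar construction of \cite{AJ,GL}. Both solutions start from the fact that the coalgebras in question are locally finite, that is, unions of finite dimensional subcoalgebras. This is false for Lie coalgebras \cite{Mich}, and as far as we know the third classical case has remained open. We prove Koszul duality in this case, and show that the problem for general Koszul operads has a negative answer.

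A related question is whether coalgebras form a CMC with the injections as cofibrations and the quasi-isomorphisms as weak equivalences. Such a transferred structure was constructed for non-negatively graded coassociative coalgebras in \cite{GG}. It also exists over cofibrant operads \cite{LL}, where it models homotopy coherent coalgebras \cite{PRY}. It does not exist for cocommutative coalgebras, because their cofree functor is not exact \cite{CLM}. Lie coalgebras turn out to behave in a third way: the cofree functor is exact, and still there is no transferred structure.

In \S\ref{liesec} we introduce the right adjoint $\B$ to the cobar construction $\Omega$ on all Lie coalgebras. It is built on the non-conilpotent cofree coalgebra, which we make no attempt to compute. In \S\ref{discsec} we show instead that every element of a Lie coalgebra is detected by an action on a finite dimensional formal disc. Bundles of such discs, in the spirit of the formal geometry of Gelfand and Kazhdan \cite{GK}, take over the role played by finite dimensional subcoalgebras in \cite{CLM,BL}.

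In \S\ref{ressec} we prove the main result, Theorem \ref{main}: the maps
\[
C\to\B\Omega C,\qquad \Omega\B A\to A
\]
are quasi-isomorphisms for every dg Lie coalgebra $C$ and every augmented commutative dg algebra $A$. Moreover $\B A$ computes the indecomposables of $A$ under a regularity condition which involves no nilpotence. It holds for every differential on a polynomial or power series algebra with finitely many generators.

In \S\ref{dualsec} we deduce the equivalence of homotopy theories (Theorem \ref{duality}). Vallette's theory embeds in the extended one as a full coreflective subcategory. We also prove exactness of the cofree functor, and present the homotopy theory of Lie coalgebras up to quasi-isomorphism by a semi-model structure on commutative algebras.

Finally, in \S\ref{obssec} we show that three natural improvements are impossible. Lie coalgebras have no CMC structure of either of the kinds discussed above. One cannot restrict to locally finite Lie coalgebras, even in order to treat $\mathfrak{sl}_2$. And there is a finitely generated Koszul operad for which $\Omega\B A\to A$ need not be a quasi-isomorphism.

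\section{Lie coalgebras and regular algebras}\label{liesec}

Let $k$ be any field of characteristic zero. Complexes are $\mathbb Z$-graded with differentials of degree $1$, and $\Sigma$ raises degrees by one. Subspaces are graded, and finite dimensional refers to the total dimension. An \emph{algebra} is an augmented commutative dg algebra. We write $\mathcal A$ for their category, $\m$ for the augmentation ideal of an algebra $A$, and $\cot A=\m/\m^2$.

A \emph{Lie coalgebra} is a complex $C$ with an antisymmetric chain map $C\to C\otimes C$ satisfying the co-Jacobi identity. Equivalently, it is a differential $d=d_1+d_2$ on
\[
\Omega C=S(\Sigma C),\qquad\text{with}\quad d_i(\Sigma C)\subset S^i(\Sigma C).
\]
Morphisms of Lie coalgebras correspond to the algebra maps which take generators to generators. Colimits in the category $\mathcal L$ of Lie coalgebras are computed in complexes. As $\mathcal L$ is obtained from complexes by an inserter and equifiers of finitary functors, it is locally presentable \cite{AR}. The functor $\Omega\colon\mathcal L\to\mathcal A$ preserves colimits, so it has a right adjoint $\B$, the \emph{extended bar construction}. We denote the unit and counit by $\eta$ and $\varepsilon$.

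The dual $\g=C^*$ is a dg Lie algebra, whose open subspaces are by definition the annihilators of finite dimensional subspaces of $C$. We call such Lie algebras \emph{linearly compact} and recover $C$ as the continuous dual $\g^\vee$. A dg Lie structure with continuous differential on a dual space arises in this way precisely when every continuous functional $\xi$ satisfies
\begin{equation}\label{rank}
\xi([a,b])=\sum_{l=1}^r\xi'_l(a)\,\xi''_l(b)
\end{equation}
for finitely many continuous functionals $\xi'_l,\xi''_l$. As usual, algebra maps $\Omega C\to A$ correspond to Maurer--Cartan elements of $\m\,\widehat\otimes\,\g=\Hom(C,\m)$.

The following substitute for local finiteness goes back to Guillemin \cite{Guil}.

\begin{lemma}\label{coideal}
Every finite subset of $\Sigma C$ lies in a finite dimensional subspace $W\subset\Sigma C$ which generates a dg ideal of $\Omega C$.
\end{lemma}

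\begin{proof}
Dually, we must show that every open subspace $\mathfrak u\subset\g$ contains an open dg subalgebra. Replacing $\mathfrak u$ by $\mathfrak u\cap d^{-1}\mathfrak u$, we may assume that it is a subcomplex. Then $\{a\in\mathfrak u\mid[a,\mathfrak u]\subset\mathfrak u\}$ is a dg subalgebra by the Leibniz and Jacobi identities. It is open by (\ref{rank}), applied to the finitely many functionals defining $\mathfrak u$.
\end{proof}

Let $A$ be an algebra and $W\subset\m$ a finite dimensional subspace. Choose a graded space $U$ with a bijection $\kappa\colon U\to W$ of degree $1$, and let $\delta$ be the $A$-linear derivation of $A\otimes S(U)$ extending $\kappa$.

\begin{definition}
The subspace $W$ is \emph{regular} if the Koszul complex
\[
\cdots\xrightarrow{\delta}A\otimes S^2(U)\xrightarrow{\delta}A\otimes U\xrightarrow{\delta}A
\]
is exact at every term other than $A$. The algebra $A$ is \emph{regular} if every finite subset of $\m$ lies in a dg ideal generated by a regular subspace.
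\end{definition}

If $A=S(V)$ as an augmented graded algebra, then every finite dimensional $W\subset V$ is regular. Indeed its Koszul complex is $S(V/W)$ tensored with the symmetric algebra of the acyclic complex $U\to W$. Hence $\Omega C$ is regular for every $C$, by Lemma \ref{coideal}. For finite dimensional $V$, both $S(V)$ and its completion $k[[V]]$ are regular for any differential preserving $\m$: take $W=V$.

\section{Bundles of formal discs}\label{discsec}

For an algebra $A$ and a finite dimensional graded space $U$, put
\[
A[[U]]=\prod_{n\geq0}A\otimes S^n(U).
\]
Elements of the $n$th factor are said to have \emph{order} $n$. Continuity refers to the filtration by order.

\begin{definition}
A \emph{disc bundle} over $A$ is a graded algebra $E=A[[U]]$ with a continuous derivation $D$ of degree $1$ and square zero, which extends $d_A$, such that for $u\in U$ the constant term $\kappa(u)$ of $Du$ lies in $\m$. A \emph{morphism} of disc bundles is a continuous map of dg $A$-algebras which takes $U$ to series without constant term.
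\end{definition}

Reducing coefficients modulo $\m$ turns $D$ into a square zero derivation $Q$ of $k[[U]]$ with no constant term. Its linear part makes $U$ a complex. In the same way a morphism $f\colon A[[U]]\to A[[T]]$ induces a chain map $\bar f\colon U\to T$.

Let $\w_E=\Hom(U,k[[U]])$ be the Lie algebra of continuous derivations of $k[[U]]$, with differential $[Q,-]$. Each Taylor coefficient of a bracket involves only finitely many coefficients of its arguments, so $\w_E$ is linearly compact. We have $D=d_A+Q+\tau_E$ with $\tau_E\in\m\,\widehat\otimes\,\w_E$, and $D^2=0$ is the Maurer--Cartan equation for $\tau_E$. Also, evaluation at the origin is a chain map $\w_E\to U^*$. We obtain an algebra map and a chain map
\[
\tau_E\colon\Omega(\w_E^\vee)\to A,\qquad j\colon U\to\w_E^\vee,
\]
which satisfy
\begin{equation}\label{constant}
\tau_E(\Sigma ju)=\pm\kappa(u),
\end{equation}
with a sign depending only on the degree of $u$. Applying an algebra map $A\to A'$ to coefficients gives a disc bundle over $A'$. This \emph{base change} leaves $\w_E$ and $j$ unchanged, and composes $\tau_E$ with $A\to A'$.

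The next two lemmas use the order by order method of \cite{Fedo,Stas}. Part (ii) of the first is a dg version of the realization theorem of Guillemin--Sternberg and Blattner \cite{GS,Blat}.

\begin{lemma}\label{koszul}
Let $W\subset\m$ be a regular subspace generating a dg ideal $I$.

{\rm(i)} There is a disc bundle $K=A[[U]]$ for which $\kappa$ is a bijection $U\to W$. The induced map $U\to I/\m I$ is bijective and anticommutes with the differentials.

{\rm(ii)} If $A=\Omega C$ and $W\subset\Sigma C$, then $K$ can be chosen so that $\tau_K=\Omega\rho$ for a morphism of Lie coalgebras $\rho\colon\w_K^\vee\to C$. The map $\rho j$ is then an isomorphism of $U$ onto the subcomplex $\Sigma^{-1}W$.
\end{lemma}

\begin{proof}
(i) We construct $D=\delta+D_0+D_1+\cdots$, where the derivation $D_n$ raises order by $n$, restricts to $d_A$ on $A$ for $n=0$, and vanishes on $A$ for $n>0$. Since $d\kappa(u)\in I$, we can choose $D_0u\in A\otimes U$ with $\delta D_0u=-d\kappa(u)$. Then $(\delta+D_0)^2u$ has order at least $1$.

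Suppose that $\Theta=(\delta+D_0+\dots+D_n)^2$ takes $U$ into order at least $n+1$. It is an $A$-linear derivation commuting with $\delta+D_0+\dots+D_n$. Hence its component $\Theta_n$ raising order by $n$ commutes with $\delta$, and $\delta\Theta_nu=\Theta_n\kappa(u)=0$. By regularity we can choose $D_{n+1}u$ with $\delta D_{n+1}u=-\Theta_nu$. The new square takes $U$ into order at least $n+2$, which completes the induction.

The map $U\to I/\m I$ is clearly surjective. If $\kappa(u)\in\m I$, then $u$ differs from a $\delta$-cycle by an element of $\m\otimes U$. This cycle is a boundary, so it lies in $\m\otimes U$ too, and $u=0$. Finally, modulo $\m I$ the constant term of $D^2u=0$ reads $d\kappa(u)+\kappa(du)=0$.

(ii) Say that elements of $S^l(\Sigma C)[[U]]$ have \emph{length} $l$. Then $\delta$ raises length by exactly one, and $d_A$ by at most one. Inductively, each element of which we took a $\delta$-preimage has length at most $2$, so the preimage can be chosen of length at most $1$. Thus all coefficients of $\tau_K$ lie in $\Sigma C$, which means that $\tau_K=\Omega\rho$. The last claim follows from (\ref{constant}).
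\end{proof}

\begin{lemma}\label{lift}
With $I$ and $K$ as in Lemma \ref{koszul}, let $E=A[[T]]$ be a disc bundle with $\kappa_E(T)\subset I$. Then there is a morphism $f\colon E\to K$, and $\kappa_K\bar f\equiv\kappa_E$ modulo $\m I$.
\end{lemma}

\begin{proof}
Let $f\colon E\to K$ be a continuous map of graded $A$-algebras taking $T$ into positive order. Its error $e=D_Kf-fD_E$ is an $A$-linear derivation along $f$, and $D_Ke=-eD_E$.

Suppose that $e(T)$, and hence $e(E)$, lies in order at least $n$. Write $e_n(t)$ for the component of $e(t)$ of order $n$. If $n>0$, then $D_Ke(t)=-e(D_Et)$ gives $\delta e_n(t)=0$, so $e_n(t)$ is a $\delta$-boundary. For $n=0$ we start with $f(T)=0$, and then $e_0(t)=-\kappa_E(t)\in I$ is again a $\delta$-boundary. In both cases choose $x_t$ of order $n+1$ with $\delta x_t=-e_n(t)$, for $t$ in a basis of $T$, and replace $f(t)$ by $f(t)+x_t$. This changes $f(D_Et)$ only in order at least $n+1$, so the new error has order at least $n+1$.

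The process converges to a morphism $f$. The congruence comes from the constant term of $D_Kf(t)=f(D_Et)$.
\end{proof}

Morphisms of disc bundles do not induce maps between their Lie algebras of vector fields. We get around this by replacing a morphism with a projection, using a formal version of Sullivan's cylinder \cite{Sull}.

\begin{lemma}\label{kill}
Let $f\colon E=A[[U]]\to K=A[[T]]$ be a morphism of disc bundles, and let $u_0\in U$ be a cocycle such that $\bar fu_0$ is a coboundary. Then there is an injection of Lie coalgebras $\w_E^\vee\subset P$ such that $\tau_E$ extends to $\Omega P$ and $ju_0$ is a coboundary in $P$.
\end{lemma}

\begin{proof}
Take copies $U'$ and $U''$ of $U$, with $|u'|=|u|-1$ and $|u''|=|u|$. Adjoin them to $E$ and to $K$ as formal variables with $Du'=u''$. This gives a morphism of disc bundles $f^+\colon E^+\to K^+$.

Let $s$ be the continuous $A$-linear derivation of $E^+$ with $su=u'$ and $su'=su''=0$. The $A$-linear derivation $\theta=Ds+sD$ commutes with $D$, vanishes on $U'$ and $U''$, and satisfies $\theta u=u''+sDu$. So it raises the order in the variables $U'\oplus U''$ by one, and $e^\theta$ converges to an automorphism of $E^+$. Let $F\colon E\to K^+$ be the restriction of $f^+e^\theta$.

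The order one part of $F(u)$ is $u''$ plus an $A$-linear combination of elements of $Z=T\oplus U'$. Hence the continuous $A$-algebra map
\[
A[[U\oplus Z]]\to K^+,
\]
given by $F$ on $U$ and by the identity on $Z$, is an isomorphism. Use it to make $E'=A[[U\oplus Z]]$ a disc bundle. Then $E\subset E'$ is stable under $D$. Since $u_0$ is a cocycle, $\bar Fu_0=\bar fu_0+u_0''$, which is a coboundary. So $u_0$ is a coboundary in the complex $U\oplus Z$ of $E'$.

Let $\mathfrak p\subset\w_{E'}$ be the closed subalgebra of derivations preserving $k[[U]]$. As $D$ preserves $E$, we have $Q\in\mathfrak p$ and $\tau_{E'}\in\m\,\widehat\otimes\,\mathfrak p$. Restriction is a surjective map of dg Lie algebras $\mathfrak p\to\w_E$ carrying $\tau_{E'}$ to $\tau_E$. Put $P=\mathfrak p^\vee$. The element $ju_0\in P$ is the image of $u_0$ under the chain map $U\oplus Z\to\w_{E'}^\vee\to P$, so it is a coboundary.
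\end{proof}

\section{The bar--cobar resolutions}\label{ressec}

\begin{theorem}\label{main}
{\rm(i)} For every regular algebra $A$, the map $\cot\varepsilon\colon\Sigma\B A\to\cot A$ is a quasi-isomorphism.

{\rm(ii)} For every Lie coalgebra $C$, the unit $C\to\B\Omega C$ is a quasi-isomorphism.

{\rm(iii)} For every algebra $A$, the counit $\Omega\B A\to A$ is a quasi-isomorphism.
\end{theorem}

We begin with (i) and (ii). If $A$ is regular, the dg ideals $I$ generated by regular subspaces form a directed family with union $\m$. Consequently
\begin{equation}\label{colim}
\cot A=\varinjlim_I I/\m I.
\end{equation}

\begin{lemma}\label{efface}
Let $A$ be regular and $\tau\colon\Omega C\to A$ an algebra map. Let $z\in C$ be a cocycle such that $\tau(\Sigma z)$ is a coboundary in $\cot A$. Then there is an injection $C\subset C'$ such that $\tau$ extends to $\Omega C'$ and $z$ is a coboundary in $C'$.
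\end{lemma}

\begin{proof}
Choose $W\ni\Sigma z$ as in Lemma \ref{coideal}. Lemma \ref{koszul}(ii) gives a disc bundle over $\Omega C$, a morphism $\rho$, and a cocycle $u\in U$ with $\rho ju=z$. Let $E$ be the base change of this bundle along $\tau$. Then $\tau_E=\tau\circ\Omega\rho$ and $\kappa_E(u)=\pm\tau(\Sigma z)$.

By (\ref{colim}) there is a dg ideal $I$, generated by a regular subspace, which contains $\kappa_E(U)$ and is such that $\kappa_E(u)$ is a coboundary in $I/\m I$. Lemma \ref{lift} gives a morphism $f\colon E\to K$ with $\kappa_K\bar fu\equiv\kappa_E(u)$ modulo $\m I$. By Lemma \ref{koszul}(i), $\bar fu$ is a coboundary.

Take $\w_E^\vee\subset P$ from Lemma \ref{kill}, and let $C'$ be the pushout of $P$ along $\rho\colon\w_E^\vee\to C$. Pushouts are computed in complexes, so $C\to C'$ is injective and $z$ is a coboundary in $C'$. The map $\tau$ extends because $\Omega$ preserves pushouts.
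\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Apply Lemma \ref{efface} with $C=\B A$ and $\tau=\varepsilon$. An extension of $\varepsilon$ to $\Omega C'$ is adjoint to a retraction $C'\to\B A$. So $z$ is already a coboundary in $\B A$, and $\cot\varepsilon$ is injective on cohomology.

By (\ref{colim}) and Lemma \ref{koszul}(i), every class in $H(\cot A)$ is represented by $\kappa(u)$ for a cocycle $u$ of some disc bundle $K$. By (\ref{constant}), the image of $\pm ju$ under the map $\w_K^\vee\to\B A$ adjoint to $\tau_K$ is a cocycle lifting this class. This proves (i).

The algebra $\Omega C$ is regular and $\cot\varepsilon_{\Omega C}\circ\Sigma\eta_C$ is the identity, so (ii) follows.
\end{proof}

For (iii) we use differential forms. Given a disc bundle $E=A[[U]]$, put $\F(E)=E\otimes S(\partial U)$, where $\partial U$ is a copy of $\Sigma U$. Order will still count only the variables $U$. Let $\partial$ be the $A$-linear de Rham differential, and extend $D$ by $D\partial u=-\partial Du$. Then $\nabla=D+\partial$ has square zero. Define a continuous $A$-algebra map
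\[
r\colon\F(E)\to A,\qquad r(u)=0,\quad r(\partial u)=-\kappa(u).
\]
It kills $u$ and $\nabla u=Du+\partial u$. These elements topologically generate $\F(E)$ over $A$, so $r$ is a chain map.

Let $\F_p(E)$ be the subcomplex spanned by the forms of degree at most $p$ and the $\partial$-closed forms of degree $p+1$.

\begin{lemma}\label{poincare}
The map $r\colon\F_p(E)\to A$ is a quasi-isomorphism for every $p\geq0$.
\end{lemma}

\begin{proof}
By the formal Poincar\'e lemma, $\F_p(E)$ is the total complex of a finite exact resolution of $A$ by the $D$-complexes of forms. So $A\to\F_p(E)$ is a quasi-isomorphism, and $r$ is a retraction of it.
\end{proof}

Now fix a Lie coalgebra $C$ and a cocycle $\zeta$ in the augmentation ideal of $\Omega C$. We first represent $\zeta$ by an invariant form on a formal homogeneous space.

\begin{lemma}\label{form}
There are a disc bundle $K$ over $\Omega C$ as in Lemma \ref{koszul}(ii), and a cocycle $\omega\in\F(K)$ with coefficients in $k$, such that $r(\omega)=\zeta$.
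\end{lemma}

\begin{proof}
Choose a finite dimensional $W_0\subset\Sigma C$ with $\zeta\in S(W_0)$. Choose $W\supset W_0$ as in Lemma \ref{coideal}, so large that $d_2W_0\subset S^2(W)$, and let $K$ be the associated bundle. On $\F(K)$ write $D=D'+D''$, where $D'$ preserves length and $D''$ raises it by one. Then $D''$ has square zero and anticommutes with $D'$ and $\partial$. It is the sum of $\delta$, extended by $\delta(\partial U)=0$, and of terms which do not lower order.

Let $J$ be the set of forms of length zero killed by $D''$. It is a subalgebra stable under $\nabla$. We claim that $r$ is injective on $J$ and that $r(J)\supset W_0$.

Suppose that $x\in J$ and $r(x)=0$. The order zero part of $x$ vanishes, since $r$ maps $S(\partial U)$ isomorphically onto $S(W)$. The lowest order part of $x$ is thus a $\delta$-cycle of positive order, hence a $\delta$-boundary. It has length zero and $\delta$ raises length, so it vanishes. Thus $x=0$.

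Next let $\kappa(u)\in W_0$. The order one part $y\in\Sigma C\otimes U$ of $D''u$ satisfies $\delta y=-d_2\kappa(u)\in S^2(W)$, which forces $y\in W\otimes U$. The order zero part of $D''(-\partial u)$ is $\partial y$. It lies in $W\otimes\partial U$, so it is a $\delta$-boundary. We may therefore add to $-\partial u$ a $1$-form of length zero and order one, obtaining a form $x$ for which $D''x$ has positive order. Whenever $D''x$ has lowest order $n>0$, its order $n$ part is a $\delta$-cycle of length one, and we remove it by adding to $x$ a $1$-form of length zero and order $n+1$. In the limit $x\in J$ and $r(x)=\kappa(u)$. This proves the claim.

It follows that $\zeta=r(\omega)$ for some $\omega\in J$. As $\nabla\omega\in J$ and $r(\nabla\omega)=d\zeta=0$, we have $\nabla\omega=0$.
\end{proof}

The next lemma gives a strict Lie coalgebra which does the work of adjoining a primitive of $\zeta$. The use of the de Rham sequence for this purpose is akin to Wagemann's construction of crossed modules \cite{Wage}.

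\begin{lemma}\label{primitive}
There is an injection $C\subset C'$ such that $\zeta$ is a coboundary in $\Omega C'$, and every algebra map $\tau\colon\Omega C\to A$ for which $\tau(\zeta)$ is a coboundary extends to $\Omega C'$.
\end{lemma}

\begin{proof}
Take $K$ and $\omega$ from Lemma \ref{form}, and let $p$ bound the form degree of $\omega$. Let $(M,d_M)$ be the complex $\F_p$ of the base change of $K$ to $k$. Then $\omega$ is a cocycle of $M$, which $r\colon M\to k$ sends to zero. By Lemma \ref{poincare}, $\omega=d_M\beta$ for some $\beta\in M$.

The space $M$ is the product of its finite dimensional pieces of given order and form degree. Choose homogeneous bases of these pieces, and denote their union by $\{m_i\}$. For an algebra $R$ under $\Omega C$, the complex $\F_p$ of the base change of $K$ to $R$ is the space $R\,\widehat\otimes\,M$ of formal sums $\sum r_im_i$, with differential
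\[
\nabla=d_R+d_M+L.
\]
Here $L$ is $R$-linear and its matrix entries come from $\Sigma C$. Both $d_M$ and $L$ lower order by at most one, so each coefficient of $\nabla(\sum r_im_i)$ is a finite sum. The formula for $\nabla$ makes sense for any derivation $d_R$ of degree $1$ compatible with that of $\Omega C$, and then $\nabla^2=d_R^2$.

Let $R$ be obtained from $\Omega C$ by freely adjoining generators $x_i$ of degree $|\omega|-1-|m_i|$, and put $x=\sum x_im_i$. Define $d_Rx_i$ by the equation
\begin{equation}\label{defx}
\nabla(\beta+x)=\omega,\qquad\text{that is,}\qquad\sum(d_Rx_i)m_i=-d_Mx-L\beta-Lx.
\end{equation}
Applying $\nabla$ gives $d_R^2x_i=0$. The coefficients on the right of (\ref{defx}) have only linear and quadratic terms. Hence $R=\Omega C'$ for a Lie coalgebra $C'\supset C$. Applying $r$ to (\ref{defx}) shows that $\zeta$ is a coboundary in $R$.

Now suppose that $\tau(\zeta)$ is a coboundary in $A$. By Lemma \ref{poincare}, $\omega=\nabla y$ for some $y\in A\,\widehat\otimes\,M$. Reduction $A\,\widehat\otimes\,M\to M$ is surjective, and is surjective on cohomology because $H(M)=k$. It is therefore surjective on cocycles. So, after changing $y$ by a cocycle, we may assume that $y=\beta+\sum a_im_i$ with $a_i\in\m$. By (\ref{defx}), the assignment $x_i\mapsto a_i$ extends $\tau$ to $R$.
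\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
A cocycle in $\m$ defines a map $\Omega C\to A$ from a one dimensional abelian $C$, and this map factors through $\varepsilon$. So $\varepsilon$ is surjective on cohomology. Suppose that $\varepsilon$ sends a cocycle $\zeta\in\Omega\B A$ to a coboundary. Then $\zeta$ lies in the augmentation ideal, and we apply Lemma \ref{primitive} with $C=\B A$. The extension of $\varepsilon$ to $\Omega C'$ is adjoint to a retraction $C'\to\B A$. Thus $\zeta$ is a coboundary in $\Omega\B A$.
\end{proof}

\section{Koszul duality}\label{dualsec}

We first recall the conilpotent theory \cite{Vall}, \cite[Ch.~11]{LV}. The restriction of $\Omega$ to conilpotent Lie coalgebras has a right adjoint $B$ which preserves quasi-isomorphisms, and the unit and counit of this adjunction are quasi-isomorphisms. Call $f$ an \emph{$\Omega$-equivalence} if $\Omega f$ is a quasi-isomorphism. Between conilpotent coalgebras, these are the weak equivalences of Vallette's CMC, and they are quasi-isomorphisms. Thus the following definition extends his.

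\begin{definition}
A morphism in $\mathcal L$ is a \emph{weak equivalence} if it is both a quasi-isomorphism and an $\Omega$-equivalence.
\end{definition}

Localizations below are $\infty$-categorical.

\begin{theorem}\label{duality}
Let $\mathcal W$ be the class of quasi-isomorphisms, of $\Omega$-equivalences, or of weak equivalences in $\mathcal L$. Let $\mathcal W'$ be the class of algebra maps $g$ with $\B g\in\mathcal W$. Then $\Omega$ and $\B$ induce inverse equivalences
\[
\mathcal L[\mathcal W^{-1}]\simeq\mathcal A[\mathcal W'^{-1}].
\]
Moreover:

{\rm(i)} In the first case, both sides are equivalent to the localization of the category of regular algebras at the maps inducing quasi-isomorphisms on $\cot$.

{\rm(ii)} In the second case, $\mathcal W'$ is the class of quasi-isomorphisms.

{\rm(iii)} In the third case, the homotopy theory of conilpotent Lie coalgebras embeds fully faithfully in $\mathcal L[\mathcal W^{-1}]$, and the embedding has a right adjoint.
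\end{theorem}

\begin{proof}
By Theorem \ref{main} and the identity $\varepsilon_{\Omega C}\circ\Omega\eta_C=1$, the unit is a weak equivalence. So it lies in $\mathcal W$ in all three cases. The 2 of 3 rule then shows that $\Omega$ takes $\mathcal W$ into $\mathcal W'$. Also $\varepsilon\in\mathcal W'$, since $\B\varepsilon\circ\eta_{\B A}=1$. Both functors therefore descend to the localizations, where the unit and counit become equivalences.

The same argument applies with $\mathcal A$ replaced by the full subcategory of regular algebras, which contains every $\Omega C$. With Theorem \ref{main}(i) this gives (i). Part (ii) follows from Theorem \ref{main}(iii).

For (iii), the natural map $B\Omega C\to\B\Omega C$ is an $\Omega$-equivalence, as both counits are quasi-isomorphisms. It is a weak equivalence when $C$ is conilpotent, as both units are. Composing with $\eta^{-1}$ gives a transformation $\pi\colon B\Omega\to1$ on $\mathcal L[\mathcal W^{-1}]$ such that $B\Omega\pi$ and $\pi B\Omega$ are equivalences. By the dual of \cite[Prop.~5.2.7.4]{HTT}, $B\Omega$ is a coreflection onto its essential image. The functors $\Omega$ and $B$ identify this image with algebras up to quasi-isomorphism, and hence with the conilpotent homotopy theory.
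\end{proof}

The embedding in (iii) is not an equivalence. The Lie coalgebra $H(C)$ is an invariant of weak equivalence, so $\mathfrak{sl}_2^*$, for instance, is not in its image.

\begin{corollary}
Every $L_\infty$-algebra with finite dimensional cohomology is quasi-isomorphic to a linearly compact dg Lie algebra.
\end{corollary}

\begin{proof}
Its minimal model $\mathfrak l$ is encoded by a regular algebra $A=k[[V]]$. The counit is a Maurer--Cartan element of $\m\,\widehat\otimes\,(\B A)^*$, that is, an $L_\infty$-morphism $\mathfrak l\to(\B A)^*$. Its linear term is a quasi-isomorphism by Theorem \ref{main}(i).
\end{proof}

\begin{lemma}\label{trivfib}
A morphism $q\colon Z\to\B A$ in $\mathcal L$ with the right lifting property for all injections is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Lifting against $0\subset\B A$ gives a section of $q$. So it suffices to show that every cocycle $z\in\ker q$ is a coboundary in $Z$. Apply Lemma \ref{efface} to $\Omega q\colon\Omega Z\to\Omega\B A$, whose target is regular. We get $Z\subset Z'$, with $z$ a coboundary in $Z'$, and an extension of $\Omega q$ to $\Omega Z'$. Its composite with $\varepsilon$ is adjoint to an extension $Z'\to\B A$ of $q$. The lifting property now gives a retraction $Z'\to Z$.
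\end{proof}

\begin{theorem}\label{exact}
The cofree Lie coalgebra functor $G$, right adjoint to the forgetful functor from $\mathcal L$ to complexes, preserves quasi-isomorphisms.
\end{theorem}

\begin{proof}
We have $G(V)=\B(k\oplus\Sigma V)$, where $\Sigma V$ is a square zero ideal. Write $V=H(V)\oplus N$ with $N$ acyclic. The projection $V\to H(V)$ has the right lifting property for injections of complexes. By adjunction and Lemma \ref{trivfib}, $G(V)\to G(H(V))$ is a quasi-isomorphism, and hence so is its section. For a quasi-isomorphism $V\to V'$, the composite $G(H(V))\to G(V)\to G(V')\to G(H(V'))$ is an isomorphism. The result follows.
\end{proof}

We next show that $\mathcal L$, localized at quasi-isomorphisms, is presented by a (left) semi-model category. This is a CMC except that the axioms on lifting and factorization involving acyclic cofibrations are imposed only on maps with cofibrant source. Let $\mathcal I$ be the set of maps $\Omega C\to\Omega C'$ induced by injections of Lie coalgebras of countable dimension.

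\begin{theorem}\label{semi}
The category $\mathcal A$ has a cofibrantly generated semi-model structure with generating cofibrations $\mathcal I$, whose weak equivalences are the maps $g$ such that $\B g$ is a quasi-isomorphism. The functor $\Omega$ takes injections to cofibrations. A map between cofibrant algebras is a weak equivalence precisely when it induces a quasi-isomorphism on $\cot$.
\end{theorem}

\begin{proof}
By \cite[Theorem B]{BW}, a class $\mathcal W'$ and a set $\mathcal I$ of maps with cofibrant sources in a locally presentable category determine such a structure, provided that:

(a) $\mathcal W'$ is accessible, closed under retracts, and satisfies the 2 of 3 rule;

(b) every map with the right lifting property for $\mathcal I$ lies in $\mathcal W'$;

(c) the cofibrations in $\mathcal W'$ with cofibrant source are closed under pushout to cofibrant objects and under transfinite composition.

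Condition (a) holds because the right adjoint $\B$ is accessible. Every element of a Lie coalgebra lies in a subcoalgebra of countable dimension, and subcoalgebras are closed under sums and intersections. So every injection in $\mathcal L$ is a transfinite composite of pushouts of injections of countable dimension. Thus $\Omega$ takes injections to cofibrations, and (b) follows from Lemma \ref{trivfib}.

We claim that every $\mathcal I$-cell complex is of the form $S(V)$, where each finite subset of $V$ lies in a finite dimensional subspace of $V$ generating a dg ideal. This property passes to unions. For a pushout along $\phi\colon\Omega C\to S(V)$, write $\Sigma C'=\Sigma C\oplus V'$, so that the pushout is $S(V\oplus V')$. Choose $W'\subset\Sigma C'$ as in Lemma \ref{coideal}, and let $W_1\subset\Sigma C$ and $W_2\subset V'$ be its projections. Choose a finite dimensional $W\subset V$ generating a dg ideal which contains $\phi(W_1)$. Then $W\oplus W_2$ generates the same ideal as $W$ together with the image of $W'$, and this is a dg ideal. Since $W'$ and $W$ can be taken arbitrarily large, the claim follows.

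Cell complexes are therefore regular, and Theorem \ref{main}(i) holds for them and their retracts. This proves the last assertion of the theorem. It also proves (c), because $\cot$ preserves colimits and takes cofibrations to injections of complexes.
\end{proof}

\section{Obstructions}\label{obssec}

Theorem \ref{exact} removes the obstruction to a transferred structure found in \cite{CLM} for cocommutative coalgebras. Nevertheless part (i) of the next theorem rules out such a structure. Part (ii) rules out an extension of Vallette's CMC of the kind that \cite{CLM} provides for Hinich's.

\begin{theorem}\label{nogo}
There is no CMC structure on $\mathcal L$ with either of the following properties:

{\rm(i)} every cofibration is injective, and every weak equivalence is a quasi-isomorphism;

{\rm(ii)} every injection is a cofibration, and a morphism between conilpotent coalgebras is a weak equivalence precisely when it is an $\Omega$-equivalence.
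\end{theorem}

\begin{proof}
(i) We exhibit a morphism which does not factor as an injection followed by a quasi-isomorphism. Let $R=k[[x]]\oplus k[[x]]dx$ be the formal de Rham algebra, and $R_+$ its augmentation ideal, which is acyclic. Let $\iota$ be contraction with $\partial/\partial x$, and $\lambda=[d,\iota]$ the Lie derivative. Let $\mathfrak n$ be the Heisenberg Lie algebra, with basis $X,Y,Z=[X,Y]$ in degree zero. Consider the linearly compact dg Lie algebras
\[
\h=R_+\otimes\mathfrak n\ \subset\ \g=(k\iota\oplus k\lambda)\ltimes(R\otimes\mathfrak n),\qquad d\iota=\lambda.
\]
Let $\xi\in\g^\vee$ be the cocycle which takes the constant term of the coefficient of $Z$.

A factorization of $\g^\vee\to\h^\vee$ would give maps $\h\to\g'\to\g$, with $\g'$ linearly compact and acyclic, and $\g'\to\g$ surjective. The pullback of $\xi$ to $\g'$ is then of the form $\chi\circ d$ for a continuous functional $\chi$. Lift $\iota$ to $\iota'\in\g'$, and put
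\[
T=\exp(t\operatorname{ad}(d\iota'))\colon\g'\to\g'[[t]].
\]
This map commutes with $d$ and preserves brackets. Regarding $\h$ as a subalgebra of $\g'$, for $\psi\in xk[[x]]$ we have
\[
\chi T(d\psi\otimes Z)=\chi\,dT(\psi\otimes Z)=\xi(e^{t\lambda}\psi\otimes Z)=\psi(t).
\]
Take $\psi=x^{m+n}/(m+n)$ with $m,n\geq1$. Then $d\psi\otimes Z$ is the bracket of $x^m\otimes X$ and $x^{n-1}dx\otimes Y$ in $\h$, so
\[
\frac{t^{m+n}}{m+n}=\chi\big(\big[T(x^m\otimes X),\,T(x^{n-1}dx\otimes Y)\big]\big).
\]
By (\ref{rank}), the right hand side is a matrix in $(m,n)$ of finite rank over $k((t))$. But the Cauchy matrix $(1/(m+n))$ has nonzero minors of every size. This is a contradiction.

(ii) Define Lie coalgebras $C_0\subset C_1$ by $\Omega C_0=k[t,y]$ and $\Omega C_1=k[t,y,e_n,f_n]_{n\in\mathbb Z}$. Here $t$ and $e_n$ have degree $0$, $y$ has degree $1$, $f_n$ has degree $-1$, and
\[
dt=y,\qquad de_n=nye_{n-1},\qquad df_n=te_n-e_{n+1}+nyf_{n-1}.
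\]
One checks directly that $d^2=0$. Both $C_0$ and $C_1/C_0$ are abelian and acyclic, so their maps to $0$ would be weak equivalences. All objects would be cofibrant, making the structure left proper. So $C_1\to C_1/C_0$, the pushout of $C_0\to0$ along $C_0\subset C_1$, would be a weak equivalence. By the 2 of 3 rule, $C_0\subset C_1$ would be an acyclic cofibration.

The same would then hold for its pushout obtained by setting $y=0$. This is a map of conilpotent coalgebras, and on $H^0\Omega$ it induces
\[
k[t]\to k[t,e_n]_{n\in\mathbb Z}/(e_{n+1}-te_n).
\]
The class of $e_0$ is not in the image, as it separates the points $(t,e_n)=(1,1)$ and $(1,0)$. So the map is not an $\Omega$-equivalence.
\end{proof}

\begin{remark}
The matrix in (i) also accounts for the contrast noted in \cite{CLM} between cocommutative and coassociative coalgebras. On $k[x,dx]$, the only functional on $1$-forms which sends $d\psi$ to $\psi(1)-\psi(0)$ is $\int_0^1$, and its coproduct has infinite rank. On the free associative algebra one may instead use $a\,dx\,b\mapsto a(0)b(1)$, whose coproduct has finite rank.
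\end{remark}

The methods of \cite{CLM,BL} might suggest working only with locally finite Lie coalgebras. On these the right adjoint of $\Omega$ takes $A$ to the sum $\B^{\rm f}A$ of the finite dimensional subcoalgebras of $\B A$.

\begin{proposition}
For $A=\Omega(\mathfrak{sl}_2^*)$, the counit $\Omega\B^{\rm f}A\to A$ is not a quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $C=\mathfrak{sl}_2^*\subset\B^{\rm f}A$, and let $\zeta\in\Omega C$ generate $H^3(\mathfrak{sl}_2)$. There is a cocycle $z\in\B^{\rm f}A$ of degree $2$, with zero cobracket, such that $\varepsilon(\Sigma z)=\zeta$. If the counit were a quasi-isomorphism, $\Sigma z-\zeta$ would be a coboundary in $\Omega C'$ for some finite dimensional $C'$ containing $C$ and $z$.

The inclusion $C\subset C'$ is split as a chain map by $\cot\varepsilon$. Hence the Lie algebra of degree zero cocycles in $C'^*$ maps onto $\mathfrak{sl}_2$, and this surjection splits by Levi's theorem. Dually we get a retraction of Lie coalgebras $C'\to C$, which kills $z$ for degree reasons. Then $\zeta$ is a coboundary in $\Omega C$, which is false.
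\end{proof}

Finally we show that Theorem \ref{main} is not a formal consequence of Koszulness. Let $\mathcal P$ be a quadratic nonsymmetric operad with finitely many generators $\sigma$. Let $\mathcal P^!$ be its quadratic dual, with the dual generators $\sigma^*$ placed in degree $1$. For a dg $\mathcal P$-coalgebra $C$ with cooperations $\Delta_\sigma$, the cobar construction $\Omega C$ is the free $\mathcal P^!$-algebra on $C$ with differential
\[
dc=d_Cc+\sum_\sigma\sigma^*(\Delta_\sigma c).
\]
As before, $\Omega$ has a right adjoint $\B$ on all $\mathcal P$-coalgebras.

\begin{theorem}
There are a finitely generated Koszul operad $\mathcal P$ and a $\mathcal P^!$-algebra $A$ for which $\Omega\B A\to A$ is not a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $\mathcal P$ have unary generators $\alpha,\beta,\gamma,\phi,\psi$ and binary generators $\mu,\nu$. Writing juxtaposition for composition at the first input, impose the relations
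\[
\alpha\beta=0,\qquad\gamma\beta=\beta\gamma,\qquad\nu\phi=\gamma\nu,\qquad\nu\psi=\beta\mu.
\]
The left hand sides are the leading terms for a path-lexicographic order with $\nu>\gamma>\beta$, and they have no overlaps. So the relations form a quadratic Gr\"obner basis, and $\mathcal P$ is Koszul \cite{Hoff,DK}. They imply $\beta\gamma^n\mu=\nu\phi^n\psi$. Hence in any $\mathcal P$-coalgebra
\begin{equation}\label{fetch}
\Delta_\mu\Delta_\gamma^n\Delta_\beta=(\Delta_\psi\Delta_\phi^n\otimes1)\Delta_\nu\qquad(n\geq0).
\end{equation}

Let $C$ have basis $q,p_n,u_n$ ($n\geq0$) in degree zero, with
\[
\Delta_\gamma p_n=p_{n+1},\qquad\Delta_\mu p_n=q\otimes u_n,
\]
and all other cooperations zero. The relations hold, since each of their monomials involves $\beta$ or $\nu$. Put $A=\Omega C$ and $T=\B A\supset C$. Taking indecomposables of the counit gives a chain retraction $\pi\colon T\to C$.

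In $\mathcal P^!$ we have $\alpha^*\gamma^*=\alpha^*\nu^*=0$, while $\beta^*\gamma^*=-\gamma^*\beta^*$ and $\beta^*\mu^*=-\nu^*\psi^*$. So $\zeta=\alpha^*\beta^*(p_0)$ is a cocycle in $A$. There is therefore a cocycle $z\in T$, with all cooperations zero, such that $\varepsilon(z)=\zeta$.

Suppose that $z-\zeta$ is a coboundary in $\Omega T$. The weight two part of $\mathcal P^!$ has a basis dual to the four relations, and $\alpha^*\beta^*$ is the only monomial with a component along the first basis element. Taking this component gives
\[
p_0=\Delta_\beta m+dm'\qquad\text{for some }m,m'\in T.
\]
Choose a finite dimensional $F\subset T$ with $\Delta_\nu m\in T\otimes F$. Apply $\Delta_\mu\Delta_\gamma^n$ to the last equation and use (\ref{fetch}). This shows that $q\otimes u_n$ lies in $T\otimes F$ modulo coboundaries. Applying $\pi\otimes\pi$, which kills coboundaries, we get $u_n\in\pi(F)$ for all $n$. This is impossible, so $z-\zeta$ represents a nonzero class in the kernel of $H(\varepsilon)$.
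\end{proof}

\end{document}
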